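# A short proof of the smoothed bound for inconsistent A\*

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Yao proved that A\* with an arbitrary fixed heuristic makes $O(n^2m\kappa)$ iterations in expectation when the $m$ edge weights of an $n$-vertex graph are independent, lie in $[0,1]$, and have densities at most $\kappa$. We give a self-contained one-page proof, with the explicit bound $n+\kappa mn^2$. As a separate complement, we show that the bound is tight on sparse graphs. This refutes their conjectured bound $O(n^2\kappa)$.

## 1. Introduction

### The model

Let $G=(V,E)$ be a directed graph with $n$ vertices, $m\ge1$ edges, a start $s$ and a goal $t$. Fix any heuristic $h:V\to\mathbb R$. It need not be consistent or admissible. The instance is *$\kappa$-smoothed* if the weights $w_e\in[0,1]$ are independent and each has a density bounded by $\kappa$. This forces $\kappa\ge1$.

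A\* with reopening [4, Algorithm 1] keeps a *label* $g(v)$ for each vertex. Initially $g(s)=0$, all other labels are $\infty$, and only $s$ is *open*. While some vertex is open, it performs the following iteration.

1. *Select* an open vertex $v$ of minimum *key* $g(v)+h(v)$. If $v=t$, stop.
2. *Expand* $v$: close it, and for each edge $(v,y)$ with $g(v)+w_{vy}<g(y)$, set $g(y)=g(v)+w_{vy}$ and make $y$ open.

**Theorem 1.** *On every $\kappa$-smoothed instance, the expected number of iterations is at most $n+\kappa mn^2$.*

### Previous work

Martelli [7] showed that A\* can take exponentially many iterations in the worst case. Felner et al. [5] showed that for integer weights this requires exponentially large weights. The smoothed bound $O(n^2m\kappa)$ is the main theorem of Chen and Yao [4], and theirs is the only proof we know of.

Their proof orders paths by a "bottleneck comparison" and observes that A\* finds only paths that are Pareto-optimal for this order and for length. Known bounds on the number of Pareto optima [1, 2, 9] do not apply directly, because the order itself depends on the random weights. Chen and Yao therefore use only the randomness of a path's *last* edge, which does not affect their order. Their proof then needs to:

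- divide label updates into direct and indirect ones, and bound the latter by tracing causal chains in the changing search tree;
- prove by case analysis that the order is transitive;
- cut the range of lengths into cells of width $\varepsilon$, and charge direct updates to auxiliary paths defined for each cell;
- bound the probability and the cost of the event that two paths share a cell.

### What is new

Our proof needs none of these four steps. Two observations remove them.

**Monotonicity can replace independence.** Raising the weight of an edge makes the paths through it longer, and can only move them later relative to paths that avoid it. Both effects push the relevant quantity in the same direction. So we can use the randomness of *any* edge, and all iterations are counted in the same way.

**The paths supply their own intervals.** The paths avoiding an edge define disjoint subintervals of $[0,n]$, and each path is charged in proportion to the length of its interval. This needs no grid and no collision estimate. It uses only that any two paths are comparable.

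We keep the bottleneck comparison, slightly modified, and the Pareto observation from [4]. We reprove the latter as Lemma 2, by the classical open-vertex argument of Hart, Nilsson and Raphael [6]. The idea of splitting solutions according to whether they contain an element, and revealing that element's weight last, comes from the work of Beier, Röglin and Vöcking [1, 2, 3]. No outside result is used.

Section 2 is the entire proof of Theorem 1. Section 3 proves a matching lower bound and is not needed for it.

## 2. Proof of Theorem 1

A *path* means a simple path starting at $s$. Write $w(P)$ for its length, and put $f(P)=w(P)+h(v)$ if $P$ ends at $v$. Distinct paths have distinct edge sets, so almost surely they have distinct $f$-values.

Attach a path to each finite label. The label $g(s)=0$ gets the trivial path. When expanding $v$ lowers $g(y)$, the new label gets the path of $g(v)$ followed by $(v,y)$. Each label is the length of its path. These paths are indeed simple, since returning to a vertex along a cycle cannot lower its label.

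Say that an iteration *selects* the path attached to the label of the selected vertex. The prefixes of a selected path are all selected, in order. No path is selected twice, because a vertex reopens only when its label strictly decreases. So it suffices to count selected paths.

For distinct paths $P,Q$ with the same endpoint, define

$$B(P,Q)=\max\{f(R): R\text{ is a prefix of }P\text{ but not of }Q\},$$

where $P$ counts as a prefix of itself. Write

$$Q\prec P\quad\text{if}\quad B(Q,P)<B(P,Q).$$

The two sides are $f$-values of distinct paths. Hence, almost surely, **any two distinct paths with the same endpoint are comparable.**

Call $P$ a *record* if $w(P)<w(Q)$ for every $Q\prec P$.

**Lemma 2.** *Every selected path is a record.*

*Proof.* Let $P$ be a selected path to $v$, and let $Q\prec P$. Let $R$ be a prefix of $P$ attaining $B(P,Q)$, and consider the start of the iteration that selects $R$. At this moment every open vertex has key at least $f(R)$. Also, the longest common prefix of $P$ and $Q$ has already been selected and expanded.

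Let $y_1,\dots,y_k=v$ be the vertices of $Q$ after that common prefix, and let $Q_i$ be the prefix of $Q$ ending at $y_i$. Then $g(y_1)\le w(Q_1)$.

If $g(y_i)\le w(Q_i)$, the key of $y_i$ is at most $f(Q_i)<f(R)$, so $y_i$ is closed. It has therefore been expanded with its current label, which gives $g(y_{i+1})\le w(Q_{i+1})$ if $i<k$.

By induction, $v$ is closed and $g(v)\le w(Q)$. Since $P$ is still to be selected, $v$ must reopen with a smaller label. Thus $w(P)<w(Q)$. ∎

**Lemma 3.** *For each vertex $v$, the expected number of records ending at $v$ is at most $1+\kappa mn$.*

*Proof.* All paths in this proof end at $v$. For an edge $e$ and a path $P$ avoiding $e$, define

$$
\begin{aligned}
a_e(P)&=\min\{w(Q): Q\prec P,\ e\in Q\} &&(\infty\text{ if there is no such }Q),\\
b_e(P)&=\min\{w(Q): Q\prec P,\ e\notin Q\} &&(n\text{ if there is no such }Q).
\end{aligned}
$$

Let $I_e(P)$ be the interval $(w(P),\,b_e(P)]\subseteq[0,n]$, which may be empty.

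By comparability, at most one path $P$ has no $Q\prec P$. For any other record $P$, take a shortest $Q\prec P$. Since $P$ and $Q$ are distinct simple paths with the same ends, some edge $e$ lies in $Q$ but not in $P$. Then $w(P)<w(Q)=a_e(P)\le b_e(P)$. Hence, almost surely,

$$\#\text{records}\ \le\ 1+\sum_{e\in E}\ \sum_{P\not\ni e}\mathbf 1\big[a_e(P)\in I_e(P)\big].\tag{1}$$

Fix $e$ and condition on all weights except $w_e$. This fixes the lengths of the paths avoiding $e$ and the comparisons among them. So it fixes every interval $I_e(P)$.

*The intervals are disjoint.* Of two paths avoiding $e$, one precedes the other, say $P\prec P'$. Then $b_e(P')\le w(P)$, so $I_e(P')$ lies to the left of $I_e(P)$. Consequently $\sum_{P\not\ni e}|I_e(P)|\le n$.

*Each interval is hit with probability at most $\kappa|I_e(P)|$.* Increase $w_e$ by $\Delta>0$. For a path $Q$ through $e$, the value $B(Q,P)$ does not decrease, while $B(P,Q)$ is unchanged. So the set $\{Q:Q\prec P,\ e\in Q\}$ can only shrink, and each remaining member becomes longer by $\Delta$. Thus $a_e(P)$ increases by at least $\Delta$ or is infinite. It follows that any two values of $w_e$ for which $a_e(P)\in I_e(P)$ differ by at most $|I_e(P)|$. The density bound gives the claim.

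The inner sum in (1) therefore has expectation at most $\kappa n$. Summing over the $m$ edges proves the lemma. ∎

By Lemma 2, the number of iterations is at most the number of records. Summing Lemma 3 over the $n$ vertices gives $n+\kappa mn^2$. **This proves Theorem 1.** ∎

**The variants in [4].** The proof applies verbatim to undirected graphs, and to the algorithm without the stopping test at $t$. It also covers weights in $[-1,1]$ when there is almost surely no negative cycle. The attached paths are still simple, and the intervals now lie in $[-n,n]$, so the bound becomes $n+2\kappa mn^2$. Taking $h=0$ gives Chen and Yao's theorem on Dijkstra's algorithm with negative weights.

## 3. A complement: the bound is tight on sparse graphs

In their conclusion, Chen and Yao ask for lower bounds and conjecture that $O(n^2\kappa)$ iterations suffice. In fact $\Omega(n^3\kappa)$ can be needed when $m=O(n)$.

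**Theorem 4.** *Let $k$ be a positive integer and $2\le\kappa\le(3/2)^k$. There is a $\kappa$-smoothed instance on a simple acyclic graph with $\Theta(k)$ vertices and edges on which A\* makes at least $\kappa k^3/3456$ iterations in expectation. Its heuristic is nonnegative and is admissible for every outcome of the weights.*

The instance is a chain of triangles. Randomly weighted triangles also appear in average-case lower bounds for other shortest-path algorithms [8]. The geometric scales in Phase 2 below echo Martelli's example [7].

*Proof.* Let $r\ge0$ be the least integer with $\delta:=(2/3)^r\le12/\kappa$. Then $r\le k$ and $1/\kappa\le\delta\le1$. Put $\ell=2k+r$.

**The graph.** The *chain* consists of the vertices $s=x_0,y_1,x_1,\dots,y_\ell,x_\ell$, in this order. Triangle $i$ has a direct edge $x_{i-1}\to x_i$ and a detour $x_{i-1}\to y_i\to x_i$. Set

$$h(x_i)=4(\ell-i),\qquad h(y_i)=4(\ell-i)+2.$$

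Join $x_\ell$ to $t$ by a path of $8\ell+1$ edges with weights uniform on $[1/2,1]$, and set $h=0$ on this path. Its length exceeds $4\ell$. So $h$ never exceeds the distance to $t$, that is, $h$ is admissible.

**The order of selection.** For any triangle weights in $[0,1]$, the keys of the open chain vertices strictly decrease along the chain. To see this by induction, note that a selected chain vertex must then be the last open one. Let its key be $K$.

- Expanding $x_{i-1}$ can open only $y_i$, with key in $[K-2,K-1]$, and $x_i$, with key in $[K-4,K-3]$.
- Expanding $y_i$ can open only $x_i$, with key at most $K-1$.

No other expansion opens a chain vertex, so the invariant is preserved. All finite chain keys are at most $4\ell$, so $t$ is not selected while a chain vertex is open.

**The effect of one triangle.** Let $g_1>g_2>\cdots$ be the labels with which $x_{i-1}$ is selected. Call the differences $g_j-g_{j+1}$ the *gaps* at $x_{i-1}$. There are no gaps at $x_0$.

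Let the direct edge of triangle $i$ have length $c$ and the detour have length $c-d$. By the order of selection, $x_i$ is offered the labels

$$g_1+c,\quad g_1+c-d,\quad g_2+c,\quad g_2+c-d,\quad\dots$$

in this order. It is selected once for each offer that is smaller than all earlier ones. So the gaps at $x_i$ arise from those at $x_{i-1}$ as follows.

- If $d\le0$, the gaps are unchanged.
- If $d>0$, every gap $\gamma>d$ is *cut* into $\gamma-d$ and $d$, the other gaps are kept, and one new gap $d$ is added.

In particular, neither the number of gaps nor their sum ever decreases.

If the three weights are uniform on $[0,1]$, the volume formula for a simplex gives $\Pr[d>z]=(1-z)^3/6$ for $0\le z\le1$. Hence

$$\mathbb E[\max(d,0)]=\frac1{24},\qquad \Pr[0<d<z]\ge\frac z6.\tag{2}$$

**The weights.** We use three consecutive groups of triangles.

*Phase 1 ($k$ triangles).* All weights are uniform on $[0,1]$. Afterwards every gap is at most $1$, and by (2) the expected sum of the gaps is $k/24$.

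*Phase 2 ($r$ triangles).* For $j=0,\dots,r-1$, put $\eta=(2/3)^j$. Take the direct edge uniform on $[\eta/2,2\eta/3]$ and both detour edges uniform on $[0,\eta/12]$. The densities are at most $12/\eta<\kappa$. Here $d\in[\eta/3,2\eta/3]$, so if all gaps were at most $\eta$, they are now at most $2\eta/3$. After this phase every gap is at most $\delta$.

*Phase 3 ($k$ triangles).* All weights are uniform on $[0,\delta]$, with density $1/\delta\le\kappa$. All gaps remain at most $\delta$. The gaps entering a triangle depend only on earlier triangles. By (2) and scaling, each such gap $\gamma$ is cut with conditional probability at least $\gamma/(6\delta)\ge\kappa\gamma/72$.

Each triangle of Phase 3 therefore raises the expected number of gaps by at least

$$\frac{\kappa}{72}\cdot\frac{k}{24}=\frac{\kappa k}{1728}.$$

So the last vertex of the $j$-th such triangle is selected at least $j\kappa k/1728$ times in expectation. Summing over $j=1,\dots,k$ gives at least $\kappa k^3/3456$ iterations. ∎

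Thus Theorem 1 is optimal up to a constant factor for $m=\Theta(n)$ in this range of $\kappa$. We do not know whether it is also tight for dense simple graphs.
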